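# Entanglement Breaks the Wait-Free Renaming Bound

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the renaming task, $n$ asynchronous and crash-prone processes must choose distinct names from a small range. With read/write registers $2n-1$ names suffice, and they are necessary whenever $n$ is a prime power. It has been unclear whether quantum information can overcome any of the standard impossibility results of wait-free computing. We show that it can: for every $n\ge 3$ there is a quantum protocol that uses $2n-2$ names, never errs, and always terminates within a fixed number of steps. The protocol comes from a general theorem on a class of linear constraints, which classical processes can meet exactly when there is an integer solution, and quantum processes exactly when there is a rational one. We also prove that exact quantum protocols can neither solve set agreement nor rename with $n$ names. For three processes, the optimal number of names thus drops from five to four.

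**Keywords:** Quantum distributed computing · wait-free computability · renaming.

## 1 Introduction

Quantum networks allow distant processors to share entangled states and to exchange qubits. These resources are known to help in several distributed problems. They give error-free leader election in anonymous networks [35], Byzantine agreement in a constant expected number of rounds [5], and colourings of cycles in a constant number of rounds [18].

Much less is known about asynchronous systems with crashes, where the main question is which tasks can be solved at all. The classical theory rests on three impossibility results, concerning consensus [17], set agreement [6,28,34] and renaming [11,28]. Coins overcome all three if termination is required only with probability one [3]. The meaningful comparison is therefore between *exact* protocols, which are always correct and have a worst-case bound on their steps. Whether quantum mechanics helps here has been debated since the first surveys of the field [9,14], and early claims about consensus [15,25] were later rejected [21,23]. One can design ad hoc tasks around nonlocal games, but to our knowledge no quantum advantage was known for any standard wait-free task.

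Consider e.g. five processes, at most three of which take part in an execution and must choose distinct names among four. As we shall see, it is enough that they attach an integer to each pair of participants, so that the three integers add up to $1$. Integers $y_{ij}$ fixed in advance cannot work, because the ten equations $y_{ij}+y_{ik}+y_{jk}=1$ add up to $3\sum y_{ij}=10$. Communication does not help classical processes, since a signed sum over all schedules turns any protocol into such fixed integers. For a quantum protocol, however, the same sum only involves expected values, and the equations do have the solution $y_{ij}=1/3$.

In this paper, we prove that entanglement can realize every such fractional solution, with integer outcomes and no error (Theorem 4.2). The processes first agree approximately on a point of a simplex. They then measure entangled pairs in bases that depend on that point.

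Our main result is an exact quantum protocol for $(2n-2)$-renaming, for all $n\ge3$ (Theorem 4.4). No exact classical protocol exists when $n$ is a prime power. We also settle the other two benchmark tasks: wait-free consensus and set agreement remain impossible, whatever entanglement is available (Theorem 4.6). Finally, $n$ names never suffice (Theorem 4.7), so our protocol is optimal for $n=3$, and the case $n=2$ is a true exception.

**Related Works.** Renaming was introduced in [4], and its connection with weak symmetry breaking is developed in [20]. Castañeda and Rajsbaum proved that $2n-2$ names can be achieved classically exactly when $n$ is not a prime power [11,12]; see [37] for a recent proof. The last stage of our protocol is a continuous form of the cancellation of monochromatic simplices in [12,30]. Our proof for set agreement applies the chain-map method of [27] to expected values.

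On the quantum side, [23] rules out consensus protocols that measure an entangled state without communicating, and [21] develops lower bounds from non-signalling for synchronous networks. A model of asynchronous quantum systems is given in [29], which studies snapshots and causality. The symmetry-breaking algorithms of [18,35] assume that no process crashes.

We use Kochen–Specker arguments modulo an integer. Such configurations are known [16,19,24], and so is the cohomological view of contextuality [1,32]. We include a short construction because we need real vectors with rational squared overlaps. It relies on a divisibility argument of the kind found in [22,36]. Planarity is a known obstacle for parity arguments [2]. We meet it for three processes, and we get around it with quantum secret sharing [13].

**Synopsis.** Section 2 recalls wait-free computing and the quantum notions we need. Section 3 defines exact quantum protocols. Section 4 presents the solvability and impossibility results, and Section 5 concludes. The body gives proof sketches, and the complete proofs are in the appendices.

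## 2 Background

We refer to [26] for wait-free computing and to [31] for quantum information.

### 2.1 Wait-Free Tasks

There are $N$ processes $1,\dots,N$, and at most $n$ of them *participate* in an execution, where $2\le n\le N$. They communicate through atomic read/write registers, and any of them may crash. We consider three tasks.

- In *$M$-renaming*, the participants decide distinct names in $\{1,\dots,M\}$.
- In *weak symmetry breaking*, they decide bits, which must not all be equal if $n$ processes decide.
- In *set agreement*, each decides the identifier of some participant, and at most $n-1$ distinct values are decided. A consensus protocol would solve this task.

**Fact 2.1.**
1. There is a deterministic wait-free protocol that assigns distinct names in $\{1,\dots,2p-1\}$ whenever $p$ processes participate, without knowing $p$ [4,7].
2. If $n$ is a prime power and $N\ge 2n-1$, no deterministic wait-free protocol solves $(2n-2)$-renaming [11].

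The second item is usually stated for protocols that only compare identifiers. A protocol for $N=2n-1$ would yield one of these, by first running the comparison-based protocol of the first item.

### 2.2 Protocol Complexes

An *input complex* $I$ is a finite simplicial complex whose vertices are pairs of a process and an input, and whose maximal simplices each consist of $n$ distinct processes. Simplices with $n$ vertices are *facets*, and those with $n-1$ vertices are *ridges*. We identify a complex with its realization in barycentric coordinates.

In a subdivision $K$ of $I$, the *carrier* of a simplex is the smallest face of $I$ containing it. We write $K_G$ for the part of $K$ that subdivides a face $G$. The *mesh* is the largest diameter of a simplex. We let $\chi^r(I)$ be the $r$-th iterated standard chromatic subdivision.

**Fact 2.2** ([7,8,26]).
1. Processes can run $r$ rounds of immediate snapshots wait-free. Their possible views are the vertices of $\chi^r(I)$, and the views of one execution form a simplex. The mesh of $\chi^r(I)$ tends to $0$.
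2. For $s\le r$, the carrier of a view in $\chi^s(I)$ is the set of round-$s$ views of which the process has heard, including its own.
3. A read/write protocol with boundedly many steps can be simulated in boundedly many such rounds, with each process executing each of its own local steps once.

### 2.3 Quantum Computing

A *projective measurement* is a family of orthogonal projectors that sum to the identity. For a ray $x$, that is, a one-dimensional subspace, $P_x$ is the projector onto $x$.

Let two parties share the maximally entangled state $\Phi=d^{-1/2}\sum_k|kk\rangle$, and let $x$ be spanned by a real vector. Then $(P_x\otimes 1)\Phi=(1\otimes P_x)\Phi$. Hence, if both perform projective measurements that contain $P_x$, they always agree on whether $x$ occurred.

## 3 A Quantum Wait-Free Model

### 3.1 Protocols and Schedulers

Each process has a finite-dimensional quantum memory. The memories start in an arbitrary joint state, fixed by the protocol and independent of the inputs. A step is a read, a write, or a local quantum operation with finitely many classical outcomes. Quantum messages are covered by this model, as they can be teleported.

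A scheduler chooses the next process to move on the basis of the whole classical history, outcomes included. An execution is *possible* if its sequence of outcomes has nonzero probability.

**Definition 3.1 (Exact Protocol).** A protocol is *exact* if there is a bound $T$ such that, in every possible execution, each process decides within $T$ of its own steps and the decisions satisfy the task.

Private or shared coins add nothing to exact classical protocols, since the coins can be fixed in advance. Fact 2.1(2) thus applies to them too.

### 3.2 Semantics

We call the classical state in which a process stops its *final state*. Causality lets us describe all schedules within a single Hilbert space.

**Lemma 3.2.** For every exact protocol on $I$ there are a subdivision $K=\chi^r(I)$, a unit vector $\psi$, and a projective measurement $(P_v^o)_o$ for each vertex $v$ of $K$, indexed by final states, such that for every simplex $\tau$ of $K$:

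1. the measurements of the vertices of $\tau$ commute;
2. if $\prod_{v\in\tau}P_v^{o_v}\psi\neq0$, the states $o_v$ are reached together in a possible execution whose participants and inputs form the carrier of $\tau$.

For a deterministic protocol, the Hilbert space can be taken one-dimensional.

Each simplex thus carries the distribution $\|\prod_v P_v^{o_v}\psi\|^2$ on final states, and its marginals are the distributions of the faces.

## 4 Quantum Solvability

We start from an auxiliary problem for which we can characterize both classical and quantum solvability. We then apply it to renaming, and finally turn to lower bounds.

### 4.1 Balancing

**Definition 4.1 (Balancing).** Let $b$ assign an integer to each facet of $I$. An exact protocol *balances* $b$ if there is an integer *weight* $c$ on sets of $n-1$ final states such that
$$\sum_{j=1}^n c(\{o_i\mid i\ne j\})=b(S)$$
whenever $o_1,\dots,o_n$ are the final states of a possible execution with input facet $S$.

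The corresponding linear system has one unknown for each ridge of $I$:
$$\sum_{F\text{ ridge of }S}y_F=b(S)\qquad\text{for every facet }S.\tag{1}$$

**Theorem 4.2.** Let $n\ge3$. A deterministic protocol balancing $b$ exists if and only if (1) has an integer solution. A quantum protocol balancing $b$ exists if and only if (1) has a rational solution.

The quantum ingredient is a family of bases in which the constant $1$ is, formally, divisible by $m$.

**Lemma 4.3.** For every $m\ge1$ there are a finite set $X$ of rays in some $\mathbb R^d$, each spanned by an integer vector, a family $\mathcal B$ of orthogonal bases whose union is $X$, and integers $\lambda_B,\gamma_x$ such that
$$\sum_{B\in\mathcal B}\lambda_B=1,\qquad \sum_{B\ni x}\lambda_B=m\gamma_x\quad\text{for all }x\in X.$$

Exactly one ray occurs when a basis is measured. So the formal sum $g=\sum_x\gamma_x\,x$ behaves as $1/m$, although its coefficients are integers.

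*Proof sketch of Theorem 4.2.* Necessity follows from a signed sum of expected weights. For sufficiency, write $y_F=k_F/m$. Two processes of each ridge $F$ share an entangled pair. They measure the rays of $X$ at different points of $F$, which produces a total weight $k_F\,g$. Inside each facet we draw a graph whose nodes are tuples of bases and whose arcs carry outcomes from one node to another. The weights along the arcs identify the $n$ copies of $g$ and enforce $mg=1$. For $n\ge4$ the arcs can be drawn disjoint. For $n=3$ they cross, and at each crossing the pairs are teleported into a secret-sharing code. ∎

### 4.2 Renaming

**Theorem 4.4.** For all $N\ge n\ge3$, there are exact quantum protocols for weak symmetry breaking and for $(2n-2)$-renaming.

*Proof sketch.* The constant $b=1$ can be balanced, since $y_F=1/n$ solves (1). Suppose that the processes then agree approximately on a point, and each outputs $1$ when its own barycentric coordinate is below $1/n$. This rule fails only near the barycentre of a facet, where it has a defect of degree one. We modify the rule on each ridge according to its weight, so that the degree becomes zero and the defect can be removed. The resulting bits split the processes into two groups, which take names from opposite ends of the range. ∎

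**Remark 4.5.** Prior entanglement is unnecessary if processes can leave qubits in each other's private mailboxes. Each entangled state in our protocol belongs to a ridge or a facet, and it is used only by processes that have heard of all the members of that face. One member can therefore prepare and distribute it before its first write.

### 4.3 Limits of Quantum Protocols

The obstruction to set agreement survives over the rationals, and entanglement does not remove it.

**Theorem 4.6.** For $N\ge n\ge2$, no exact quantum protocol solves set agreement.

*Proof sketch.* The expected decisions define a real chain map, to which the algebraic proof of Sperner's lemma applies. ∎

The next bound needs more than consistent marginals, which uniformly random distinct names would provide.

**Theorem 4.7.** For $N>n\ge2$, no exact quantum protocol solves $n$-renaming.

*Proof sketch.* The component of $\psi$ on which a process decides name $1$ cannot depend on the schedule. The components of different processes turn out to be both equal and orthogonal. ∎

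**Corollary 4.8.** Let $N\ge2n-1$. Exact quantum $(2n-2)$-renaming is possible if and only if $n\ge3$. For every prime power $n\ge3$, exact quantum protocols need fewer names than exact classical ones. For $n=3$, the optimal numbers of names are four and five, respectively.

## 5 Conclusions and Future Work

We studied exact quantum protocols for the three benchmark tasks of wait-free computing. Consensus and set agreement remain unsolvable (Theorem 4.6), whereas the classical renaming bound fails for all prime powers $n\ge3$ (Theorem 4.4). The gain comes from replacing integer solutions with rational ones in the top-dimensional obstruction (Theorem 4.2).

**Future Work.** For $n\ge4$, our results place the optimal quantum namespace between $n+1$ and $2n-2$, and we do not determine it. Saving further names seems to involve obstructions of lower dimension, where more than two processes need access to the same outcome. We also made no attempt to optimize the number of rounds or of qubits.

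## A Proofs of Section 3

*Proof of Lemma 3.2.* By Fact 2.2(3), we may assume that the protocol runs $r$ rounds of immediate snapshots. The simulation never repeats a local step, so it applies to quantum steps as well.

We write the protocol as a unitary circuit. Each process has a workspace, holding its quantum memory, its classical state and ancillas. Measurements are deferred by recording their outcomes in ancillas. For each round $t$ and pair $(i,j)$, a register holds a copy of what $i$ writes in round $t$, addressed to $j$. Let $\psi$ be a purified initial state of all these systems.

Process $i$ first applies a gate that depends on its input and fills its outgoing registers for round $1$. In round $t$, it applies a gate that depends only on $i$, on $t$, and on the set of processes it sees. This gate acts on its workspace, on the round-$t$ registers addressed to it by those processes, and on its outgoing registers for round $t+1$.

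For any face $G$, a maximal simplex $\sigma$ of $K_G$ fixes the inputs and who sees whom, and hence a circuit $U_\sigma$. If $v\in\sigma$ belongs to process $i$, we set $P_v^o=U_\sigma^\dagger\Pi_i^oU_\sigma$, where $\Pi_i^o$ projects the workspace of $i$ onto final state $o$.

Compute this conjugation backwards, round by round. A gate outside the causal past of $v$ acts on systems disjoint from the support of the current operator, so it cancels. The remaining gates are determined by $v$. Thus $P_v^o$ does not depend on $\sigma$.

The projectors $\Pi_i^o$ of distinct processes commute, which gives (1). For (2), let $G$ be the carrier of $\tau$ and extend $\tau$ to a maximal simplex $\sigma$ of $K_G$. Then $\|\prod_{v\in\tau}P_v^{o_v}\psi\|^2$ is the probability of the given final states under the schedule $\sigma$. In the deterministic case $v$ determines its final state, so each $P_v^o$ can be replaced by $0$ or $1$. ∎

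## B Proofs of Section 4.1

### B.1 Signs and Necessity

Let $K=\chi^r(I)$, and let $\tau$ be a simplex with as many vertices as its carrier. The barycentric coordinates of its vertices form a square matrix, whose rows and columns we both order by process. We let $\varepsilon(\tau)=\pm1$ be the sign of its determinant.

A ridge of $K_S$ is either *interior*, and lies in two facets of $K_S$, or lies in $K_F$ for a ridge $F$ of $S$, and then in one facet of $K_S$. Two facets are *adjacent* if they share a ridge.

**Lemma B.1.** Let $S$ be a facet of $I$.

1. Adjacent facets of $K_S$ have opposite signs.
2. If a facet $\sigma$ of $K_S$ has a ridge $\rho$ on the boundary of $S$, then $\varepsilon(\sigma)=\varepsilon(\rho)$.
3. The signs of the facets of $K_S$ sum to $1$.
4. The facets of $K_S$ that meet a given connected subset of $S$ are connected under adjacency.

*Proof.* For (1), the two remaining vertices belong to the same process and lie on opposite sides of the common ridge.

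For (2), let $i$ be the process missing from $\rho$. Column $i$ of the matrix of $\sigma$ has a single nonzero entry, which is positive and on the diagonal.

For (3), fix a process $i$ of $S$. Every facet has exactly one ridge missing $i$. The interior ones pair up facets of opposite signs. The others are the maximal simplices of $K_F$, where $F$ is $S$ without $i$. We conclude by (2) and induction on the dimension.

For (4), the facets containing a given point are connected under adjacency, because a small convex neighbourhood stays connected after removing the faces of codimension two. The claim follows since facets are closed and finitely many. ∎

*Proof of Theorem 4.2, necessity.* Apply Lemma 3.2, and let $\bar c(\rho)$ be the expected weight of the final states on a ridge $\rho$ of $K$. Each facet $\sigma$ of $K_S$ satisfies $\sum_{\rho\subset\sigma}\bar c(\rho)=b(S)$.

Multiply this equation by $\varepsilon(\sigma)$ and sum over $\sigma$. By Lemma B.1, the interior ridges cancel, and the numbers
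$$y_F=\sum_{\rho\text{ ridge in }K_F}\varepsilon(\rho)\,\bar c(\rho)$$
solve (1). They are integers if the protocol is deterministic. In general they are real, and a rational linear system with a real solution has a rational one. ∎

Conversely, an integer solution of (1) is itself a weight for the protocol in which each process stops at once. It remains to prove that a rational solution gives a quantum protocol.

### B.2 The Bases

*Proof of Lemma 4.3.* The case $m=1$ is trivial. Given families for $m$ and $m'$, the bases $B\otimes B'$ with coefficients $\lambda_B\lambda'_{B'}$ form a family for $mm'$. So let $m=p$ be prime.

It suffices to find a list of bases, of length $\ell$ prime to $p$, in which every ray occurs a multiple of $p$ times. Indeed, give each entry the coefficient $u$, where $u\ell\equiv1\pmod p$, and add a multiple of $p$ to one coefficient to make the sum $1$. Repeated bases are merged by adding their coefficients.

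For $p=2$, [10] gives nine orthogonal bases of $\mathbb R^4$, made of integer vectors, in which each ray occurs exactly twice.

For odd $p$, Dirichlet's theorem gives a prime congruent to $-1$ modulo $4p$. Paley's construction [33] then gives pairwise orthogonal vectors $h_1,\dots,h_d\in\{\pm1\}^d$, where $d$ is that prime plus one, so $p\mid d$. For each $t\in\{\pm1\}^d$, take the basis $\{t\circ h_1,\dots,t\circ h_d\}$, where $\circ$ is the entrywise product. This list has length $2^d$. The ray of a sign vector $s$ occurs exactly for $t=\pm s\circ h_k$, that is, $2d$ times. ∎

### B.3 The Protocol for $n\ge4$

Write the solution as $y_F=k_F/m$ with integers $k_F$, and take $X,\mathcal B,\lambda,\gamma$ from Lemma 4.3. For each ridge $F$ of $I$, two fixed processes of $F$, its *holders*, share a maximally entangled state of local dimension $d$. We call it the *pair* of $F$.

For each ridge $F$ and each $x\in X$, choose a distinct point in the relative interior of $F$, the *port* $(F,x)$.

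Now fix a facet $S$ with ridges $F_1,\dots,F_n$. A *context* is a tuple $\mathbf B\in\mathcal B^n$, and a *pattern* is a tuple $a\in(X\cup\{*\})^n$. The pattern *fits* the context if $a_j\in B_j$ whenever $a_j\ne *$. Choose a distinct interior point of $S$ for each context, its *node*. Then draw the following simple polygonal arcs, each labelled by a pattern.

- For each pattern $a$ and each two contexts that it fits, an arc labelled $a$ joins their nodes.
- For each $j$ and $x$, let $a$ have $x$ in position $j$ and $*$ elsewhere. An arc labelled $a$ joins the port $(F_j,x)$ to the node of some context that $a$ fits.

Apart from their endpoints, the arcs lie in the interior of $S$ and avoid the nodes. Since $S$ has dimension at least three, we can make them meet only at common endpoints. We do this in every facet of $I$.

Choose $\delta>0$ so that the closed $2\delta$-balls around the nodes and ports are disjoint, and each meets only those arcs and simplices of $I$ that contain its centre. Outside the open $\delta/2$-balls, the arcs are disjoint compact sets that avoid the ridges of $I$. Take $K=\chi^r(I)$ with mesh smaller than $\delta/2$, and smaller than half of the distances among these sets and from them to the ridges.

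A vertex is *close* to an arc drawn in $S$ if it belongs to a facet of $K_S$ that meets the arc. Our choices ensure two things. A vertex in a $\delta$-ball is close only to arcs containing the centre. A vertex outside all $\delta$-balls is close to at most one arc.

Each process runs $r$ rounds and obtains a vertex $v$. It then measures its halves of the pairs as follows.

1. If $v$ is in the $\delta$-ball of the node $\mathbf B$, it measures its half of the pair of each $F_j$ in the basis $B_j$.
2. If $v$ is in the $\delta$-ball of the port $(F,x)$, it measures $\{P_x,1-P_x\}$ on its half of the pair of $F$.
3. If $v$ is outside the $\delta$-balls and close to an arc labelled $a$, it measures $\{P_{a_j},1-P_{a_j}\}$ on its half of the pair of $F_j$, for each $j$ with $a_j\ne*$.

Each instruction applies only to the pairs that the process holds. In all other cases it measures nothing. Its final state consists of $v$ and the outcomes.

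For a facet $\sigma$ of $K$, let $\Omega_\sigma$ be the set of tuples of final states that have positive probability when the views are the vertices of $\sigma$. Operations of different processes commute. Hence, whatever the scheduler does, a possible execution with views $\sigma$ ends in $\Omega_\sigma$.

**Lemma B.2.** Let $\alpha$ be an arc labelled $a$, and let $a_j\ne*$. Each ridge $\rho$ of a facet meeting $\alpha$ has a nonempty set of *readings*, which are $\{0,1\}$-valued functions of the final states on $\rho$, with the following properties.

1. If $\sigma$ meets $\alpha$, all readings of all ridges of $\sigma$ agree on $\Omega_\sigma$.
2. If $\sigma$ contains an endpoint of $\alpha$, they indicate whether the holders of $F_j$ obtained $a_j$.

*Proof for $n\ge4$.* A ridge misses only one process of $S$, so it contains a holder of $F_j$. The vertex of this holder is close to $\alpha$. Under each of the three rules, its measurement therefore contains $P_{a_j}$. The readings are the indicators of this outcome, one for each holder in $\rho$. They agree by Section 2.3. ∎

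Section B.5 proves the lemma for $n=3$. The next section applies to both cases.

### B.4 The Weights

*Proof of Theorem 4.2, sufficiency.* For each port $(F,x)$, choose a ridge $\rho_{F,x}$ in $K_F$ that contains it. Distinct ports get distinct ridges. We give $\rho_{F,x}$ the weight
$$\varepsilon(\rho_{F,x})\,k_F\,\gamma_x$$
if the holders of $F$ obtained $x$, and $0$ otherwise. All other ridges in $K_F$ get weight $0$. These *boundary weights* do not depend on the facet containing $F$, so we can choose the interior weights separately for each facet $S$.

Let $C=\bigoplus_\sigma\mathbb Z^{\Omega_\sigma}$, where $\sigma$ ranges over the facets of $K_S$. For an integer function $h$ on $\Omega_\sigma$, write $h@\sigma$ for the corresponding element of $C$. Let $R$ be the subgroup generated by the elements $h@\sigma+h@\sigma'$, where $\sigma,\sigma'$ are adjacent and $h$ is an integer function of the final states on their common ridge.

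Let $w\in C$ collect the boundary weights, each placed on the facet of $K_S$ containing its ridge. The required interior weights exist exactly when
$$\sum_\sigma b(S)@\sigma-w\in R.\tag{2}$$

Write $[h]_\sigma$ for the class of $\varepsilon(\sigma)\,h@\sigma$ in $C/R$. By Lemma B.1(1), we have $[h]_\sigma=[h]_{\sigma'}$ whenever $h$ is a function of the states on the common ridge of $\sigma$ and $\sigma'$.

Take an arc labelled $a$. On each facet $\sigma$ meeting it, let $h_\sigma$ be the product of the readings over all $j$ with $a_j\ne*$. By Lemmas B.2 and B.1(4), the class $[h_\sigma]_\sigma$ is the same for all these facets.

Any two nodes that $a$ fits are joined by an arc labelled $a$. We can therefore define $\langle a\rangle\in C/R$, at any facet containing such a node, as the class of the indicator that the pair of $F_j$ gave $a_j$ for all $j$ with $a_j\neq *$. In particular, $\langle *,\dots,*\rangle=[1]_\sigma$ for every $\sigma$.

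Fix a position $j$, a basis $B\in\mathcal B$, and the other entries of a pattern. Choose a context with $B_j=B$ that these entries fit. At its node exactly one ray of $B$ occurs, so
$$\sum_{x\in B}\langle\dots,x,\dots\rangle=\langle\dots,*,\dots\rangle.$$
Extend $\langle\cdot\rangle$ multilinearly to formal integer combinations, and let $g=\sum_x\gamma_x\,x$. Multiplying the last identity by $\lambda_B$ and summing over $B$, Lemma 4.3 gives
$$m\,\langle\dots,g,\dots\rangle=\langle\dots,*,\dots\rangle\tag{3}$$
in every position. With $e=\langle g,\dots,g\rangle$, repeated use of (3) yields
$$\langle *,\dots,*,g,*,\dots,*\rangle=m^{n-1}e,\qquad\langle *,\dots,*\rangle=m^ne,$$
where the first identity holds for every position of $g$.

By Lemma B.1(2) and the arc leaving the port $(F_j,x)$, the weight of $\rho_{F_j,x}$ has class $k_{F_j}\gamma_x\langle *,\dots,x,\dots,*\rangle$, with $x$ in position $j$. Since $\sum_jk_{F_j}=m\,b(S)$, the class of $w$ is
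$$\sum_jk_{F_j}\,m^{n-1}e=b(S)\,m^ne=b(S)\,\langle *,\dots,*\rangle.$$
By Lemma B.1(3), the class of $\sum_\sigma b(S)@\sigma$ is
$$b(S)\sum_\sigma\varepsilon(\sigma)[1]_\sigma=b(S)\,\langle *,\dots,*\rangle.$$
The two classes are equal, which proves (2). ∎

### B.5 Three Processes

For $n=3$ the arcs lie in a triangle and may cross. At a crossing, two outcomes that belong to non-commuting projectors must pass each other. We first show how one half of a pair can be made readable by any two processes.

**Lemma B.3.** Let $x,y\in X$ be neither equal nor orthogonal, and let process $i$ hold a $d$-dimensional system. There are an auxiliary state, with one *share* for each of the three processes, and a *teleporting* measurement of $i$, with the following property. The teleporting outcome, together with the outcomes of measuring any two shares in the standard basis, determines the result of measuring $\{P_x,1-P_x\}$ on the system. The same holds for the Fourier basis and $\{P_y,1-P_y\}$. If all three shares are measured in the same basis, all three choices of two shares give the same result.

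*Proof.* Represent the rays by unit vectors with $\langle x,y\rangle=\sqrt\theta$. The number $\theta\in(0,1)$ is rational. Choose $q$ such that $\theta q^2$ is an integer and $(1-\theta)q^2\ge d$, and let $\Gamma=\mathbb Z_q^2$.

On $\mathbb C^\Gamma$, let $\Pi=|0\rangle\langle0|$, and let $\Pi'$ project onto any $\theta q^2$ vectors of the Fourier basis. The unit vectors $\xi=|0\rangle$ and $\eta=\Pi'\xi/\sqrt\theta$ have inner product $\sqrt\theta$. They are orthogonal to $\ker\Pi\cap\ker\Pi'$, which has dimension at least $d-1$. So there is an isometry $W\colon\mathbb C^d\to\mathbb C^\Gamma$ sending $x$ to $\xi$, $y$ to $\eta$, and $\{x,y\}^\perp$ into that common kernel. Checking on these three parts gives
$$WP_x=\Pi W,\qquad WP_y=\Pi'W.$$
Thus, after $W$, the two measurements are functions of a standard and of a Fourier measurement, respectively.

Let $L=\begin{pmatrix}0&-1\\1&1\end{pmatrix}$. Both $L$ and $L-1$ have determinant $1$, so they are invertible on $\Gamma$. Encode $\mathbb C^\Gamma$ into three shares by
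$$E|s\rangle=|\Gamma|^{-1/2}\sum_{u\in\Gamma}|u,\;u+s,\;u+Ls\rangle.$$
Any two standard outcomes determine $s$. Moreover, each of the shifts
$$(0,\,t,\,Lt),\qquad(-t,\,0,\,Lt-t),\qquad(-Lt,\,t-Lt,\,0)$$
acts on the code as the shift of $s$ by $t$. Hence any two Fourier outcomes determine the eigenvalues of all encoded shifts, that is, the encoded Fourier outcome. In both cases different choices of shares measure the same encoded observable, so they agree.

The auxiliary state is a maximally entangled state on $\mathbb C^\Gamma\otimes\mathbb C^\Gamma$. Process $i$ holds the first factor, and the second is encoded by $E$. To teleport, $i$ applies $W$ and performs the generalized Bell measurement on the result and the first factor. The code then holds its system, up to a shift and a phase operator determined by the outcome. These operators permute the standard basis and the Fourier basis, up to phases, so they can be undone classically. ∎

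*Proof of Lemma B.2 for $n=3$.* Draw the arcs so that, apart from common endpoints, they meet in finitely many transversal double *crossings*. By a small perturbation, no crossing lies on an edge of any $\chi^s(I)$, as these edges are countably many. Choose $\delta$ as in Section B.3, with balls around the crossings too.

Take $s$ such that $\chi^s(I)$ has mesh below $\delta/3$. Each crossing $z$ lies in the interior of a facet $\sigma_z$ of $\chi^s(I)$. Take $r\ge s$ large enough for Section B.3 and for one more condition: in the ball of $z$, every facet of $K$ with a vertex close to both arcs lies in the interior of $\sigma_z$. This is possible because the two arcs meet only at $z$ in that ball.

Let the arcs $\alpha,\alpha'$ crossing at $z$ have labels $a,a'$. We treat each position $j$ separately. Suppose first that $a_j$ or $a'_j$ is $*$, or that the two rays are equal or orthogonal. Then holders in the $\delta$-ball of $z$ jointly measure the commuting projectors involved, and the earlier argument applies.

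Otherwise, let $x=a_j$ and $y=a_j'$, and let $i,i'$ be the holders of $F_j$. We provide an auxiliary state from Lemma B.3 for each of them, called the *code* of that holder. A holder whose round-$s$ view is a vertex of $\sigma_z$ teleports its half at that point. All processes forward the teleporting outcomes they have heard of, and keep them in their final states.

After round $r$, a process whose vertex is in the $\delta$-ball of $z$ acts as follows.

- If it is close to $\alpha$ only, it measures its shares of both codes in the standard basis. If it is a holder and has not teleported, it also measures $\{P_x,1-P_x\}$ on its half.
- If it is close to $\alpha'$ only, it does the same with the Fourier basis and $y$.
- If it is close to both, it measures its share of the code of $i$ in the standard basis, and its share of the code of $i'$ in the Fourier basis.

By Fact 2.2(2), a vertex that has teleported lies in a simplex of $\chi^s(I)$ that touches $\sigma_z$. Every facet of $K$ containing it therefore lies in the $\delta$-ball of $z$. So rules 1–3, which apply outside the balls of the crossings, never need a half that has been teleported. The operations of each process are still determined by its vertex, and $\Omega_\sigma$ is defined as before.

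We now define the readings for $\alpha$. Ridges are edges, and an edge has two kinds of readings.

- A *direct* reading is the outcome of a holder in the edge that measured $P_x$ on its half.
- A *coded* reading is the result given by Lemma B.3 for the code of a holder. It is available when both vertices measured their shares of that code in the standard basis, and at least one knows the teleporting outcome.

Every edge of a facet $\sigma$ meeting $\alpha$ has a reading. Suppose first that no vertex of $\sigma$ is close to both arcs. The edge contains a holder. If this holder has not teleported, it gives a direct reading. If it has, it knows its own teleporting outcome, and both vertices follow the first of the three instructions above, which gives a coded reading.

Suppose instead that some vertex of $\sigma$ is close to both arcs. Then $\sigma$ lies in the interior of $\sigma_z$. By Fact 2.2(2), both holders have teleported and all three vertices know the outcomes. All three are close to $\alpha$, so they measure the code of $i$ in the standard basis. Every edge thus has a coded reading.

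It remains to check that the readings in $\sigma$ agree. Two readings of different halves use disjoint subsystems, and each implements the measurement $\{P_x,1-P_x\}$ on its half. They agree by Section 2.3. Two readings of the same half are either the same direct outcome, or both coded, in which case they agree by Lemma B.3.

The argument for $\alpha'$ is symmetric, using $y$, the Fourier basis and the code of $i'$. Nothing has changed near the endpoints of the arcs, so property (2) of Lemma B.2 still holds. ∎

## C Proofs of Section 4.2

*Proof of Theorem 4.4.* Let the facets of $I$ be all sets of $n$ processes, with no inputs, and let $b=1$. Then $y_F=1/n$ solves (1). By Theorem 4.2, an exact protocol balances $b$ with some weight $c$. The processes run it first, and all later stages are deterministic.

Let $J$ be the complex whose facets are the sets of $n$ final states that occur together in possible executions. Every execution can be extended until $n$ processes finish, so the states reached always form a simplex of $J$. On each facet of $J$, the weights of the ridges sum to $1$.

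For a facet $\sigma$ of $J$, let $H_\sigma\subset\mathbb R^\sigma$ be the hyperplane of vectors with sum zero. We construct continuous maps $f^\sigma\colon\sigma\to H_\sigma\setminus\{0\}$ with the following property:

> (∗) For each face $G$ and each vertex $o\in G$, the coordinate $f^\sigma_o$ restricted to $G$ is the same for all facets $\sigma\supseteq G$.

Start from $\ell^\sigma(z)=(1/n-z_o)_{o\in\sigma}$. This is an affine isomorphism from the affine hull of $\sigma$ onto $H_\sigma$, and it vanishes only at the barycentre. After radial projection, it maps $\partial\sigma$ homeomorphically onto the unit sphere of $H_\sigma$. We orient both so that this map has degree $1$.

For a ridge $\rho\subset\sigma$, dropping the remaining coordinate identifies $H_\sigma$ with $\mathbb R^\rho$. Under this identification, $\ell^\sigma$ restricts to
$$\ell^\rho\colon\rho\to\mathbb R^\rho\setminus\{0\},\qquad \ell^\rho(z)=(1/n-z_o)_{o\in\rho},$$
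which does not depend on $\sigma$. After radial projection, $\ell^\rho$ embeds the disc $\rho$ into a sphere of the same dimension $n-2\ge1$. Orient the disc and the sphere so that this embedding preserves orientation.

Choose $\varphi^\rho\colon\rho\to\mathbb R^\rho\setminus\{0\}$ that equals $\ell^\rho$ on $\partial\rho$ and differs from it, relative to $\partial\rho$, by the class $-c(\rho)\in\pi_{n-2}(S^{n-2})=\mathbb Z$. This choice is independent of $\sigma$, since reversing both orientations does not change degrees.

The maps $\varphi^\rho$ for $\rho\subset\sigma$ glue to a map $\partial\sigma\to H_\sigma\setminus\{0\}$ of degree
$$1-\sum_{\rho\subset\sigma}c(\rho)=0.$$
By Hopf's degree theorem, it extends to a map $f^\sigma$ on $\sigma$. Property (∗) holds because $f^\sigma_o=\varphi_o^\rho$ on a ridge $\rho\ni o$, and $f_o^\sigma(z)=1/n-z_o$ on smaller faces.

A nonzero vector with sum zero has a positive and a negative coordinate. By compactness, there is $\kappa>0$ such that every $f^\sigma(z)$ has a coordinate at least $\kappa$ and a coordinate at most $-\kappa$. Choose $r'$ so that every $f_o^\sigma$ varies by less than $\kappa$ on each simplex of $\chi^{r'}(\sigma)$.

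The processes run $r'$ further rounds, using their states as inputs in $J$. A process with state $o$ obtains a point $z$ whose carrier contains $o$. It outputs $1$ if $f_o^\sigma(z)>0$, and $0$ otherwise. By (∗), this does not depend on the facet $\sigma$ containing the carrier.

If $n$ processes output, their points span a simplex of some $\chi^{r'}(\sigma)$. Fix any point of this simplex. The process whose coordinate there is at least $\kappa$ outputs $1$, and the one whose coordinate is at most $-\kappa$ outputs $0$. This solves weak symmetry breaking.

For renaming we use the standard reduction [20]. The processes with bit $0$ and those with bit $1$ run two separate instances of Fact 2.1(1). A process obtaining $k$ decides $k$ in the first instance, and $2n-1-k$ in the second.

Let $p_0$ and $p_1$ be the numbers of processes entering the two instances. Then $p_0+p_1\le n$, and both numbers are at most $n-1$. All names therefore lie in $\{1,\dots,2n-2\}$. Those of the first instance are at most $2p_0-1$, while those of the second are at least $2n-2p_1\ge2p_0$. Hence the names are distinct. ∎

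## D Proofs of Section 4.3

*Proof of Theorem 4.6.* Restrict to a single facet $S$, whose vertices we identify with the processes, and apply Lemma 3.2. For an oriented simplex $\tau=[v_0,\dots,v_k]$ of $K_S$, let
$$D(\tau)=\mathbb E\,[d_0,\dots,d_k],$$
where $d_i$ is the decision at $v_i$. This is a real oriented chain of $S$, in which tuples with repetitions count as zero.

Vertex maps commute with the boundary operator, and the distributions on faces are marginals. Hence $\partial D=D\partial$. Since only participants can be decided, Lemma 3.2(2) shows that $D(\tau)$ is supported on the carrier of $\tau$.

Let $\mathrm{sd}\,G$ be the subdivision chain of an oriented face $G$ of $S$. We claim that $D(\mathrm{sd}\,G)=G$. For a vertex this holds because a process running alone decides itself. For a larger face, the support condition gives $D(\mathrm{sd}\,G)=\mu G$ for some real $\mu$. By induction,
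$$\mu\,\partial G=D(\mathrm{sd}\,\partial G)=\partial G,$$
so $\mu=1$.

In particular $D(\mathrm{sd}\,S)\ne0$. So on some facet, $n$ distinct values are decided with positive probability, which violates the task. ∎

*Proof of Theorem 4.7.* Apply Lemma 3.2 to the complex of all sets of at most $n$ processes. Let $Q_v$ be the sum of the projectors $P_v^o$ over the final states that decide name $1$, and let $\psi_v=Q_v\psi$.

When $n$ processes decide, exactly one of them takes name $1$. Hence, for every facet $\sigma$ of $K$, the vectors $\psi_v$ with $v\in\sigma$ are pairwise orthogonal and sum to $\psi$.

Adjacent facets of $K_S$ differ in one vertex of the same process, so these two vertices have the same vector. By Lemma B.1(4), within $K_S$ the vector $\psi_v$ depends only on the process of $v$. The view of process $i$ running alone belongs to $K_S$ for every $S$ containing $i$. Thus there are vectors $\psi_1,\dots,\psi_N$ such that, for every set $S$ of $n$ processes, the $\psi_i$ with $i\in S$ are pairwise orthogonal and sum to $\psi$.

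Let $i\ne j$. Since $N>n$, there are $n-1$ processes different from both. Adding either $i$ or $j$ to them shows that $\psi_i=\psi_j$. Since $n\ge2$, some facet contains both $i$ and $j$, so these vectors are also orthogonal. Hence every $\psi_i$ is zero, contradicting $\psi\ne0$. ∎

Corollary 4.8 follows from Fact 2.1 and Theorems 4.4 and 4.7, noting that $2n-2=n$ for $n=2$ and $2n-2=n+1$ for $n=3$.
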